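\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ein}{Ein}
\newcommand{\R}{\mathbb{R}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\blank}{\,\cdot\,}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\oR}{\overline{R}}
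\newcommand{\oV}{\overline{V}}
\newcommand{\onabla}{\overline{\nabla}}

\begin{document}
\title{A short path from initial data rigidity to spacetime rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Gl\"ockle \cite{G25}.
The first says that a locally rigid initial data set with a lightlike parallel vector field determines its dominant energy extensions near the initial hypersurface.
We extend the vector field by a single parallel transport formula.
The result is parallel because every point near the one considered lies on two hyperplanes along which it is parallel.
The second theorem produces such a vector field from a foliation by Ricci-flat MOTS.
Here the only obstruction is the differential of a function on the closed leaves, and this function turns out to be harmonic.
\end{abstract}

\section{Introduction}

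By a theorem of Choquet-Bruhat \cite{FB52}, vacuum initial data determine a vacuum spacetime uniquely near the initial hypersurface.
If the field equations are replaced by an energy inequality, uniqueness is lost in general.
Gl\"ockle \cite{G25} showed that it survives for initial data sets that occur in certain rigidity theorems.
The purpose of this article is to give simpler proofs of his two main results.

We first fix the terminology.
Everything is smooth, and $M$ is a manifold of dimension $n \geq 2$, without boundary unless stated otherwise.
An \emph{initial data set} on $M$ consists of a Riemannian metric $g$ and a symmetric $2$-tensor $k$.
It satisfies the \emph{dominant energy condition} (DEC) if $\rho \geq |j|_g$, where
\[
	\rho = \tfrac12\bigl(\scal^g + (\tr^g k)^2 - |k|_g^2\bigr), \qquad j = \div^g k - \upd \tr^g k .
\]
A \emph{spacetime extension} of $(M,g,k)$ is a time-oriented Lorentzian manifold $(\oM,\og)$ in which $M$ is an embedded spacelike hypersurface with induced metric $g$ and second fundamental form $k$, taken with respect to the future unit normal $e_0$.
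The spacetime satisfies the DEC if $\Ein^{\og}$ is non-negative on pairs of future-causal vectors.
In that case the Gau\ss{} and Codazzi equations give the DEC for the data induced on any spacelike hypersurface.

The restriction of $T\oM$ to $M$, with its metric and connection, depends only on $(g,k)$.
It is the bundle $\overline{T}M = \R e_0 \oplus TM$ with the metric $\og = (-1) \oplus g$ and the metric connection
\begin{equation}\label{eq:conn}
	\onabla_A (f e_0 + B) = \bigl(\del_A f + k(A,B)\bigr) e_0 + f\, k(A,\blank)^\sharp + \nabla_A B .
\end{equation}
Let $V$ be a future-lightlike parallel section of $\overline{T}M$.
Following \cite{G25}, we call $(g,k,V)$ \emph{locally rigid} if each neighborhood of each point $p \in M$ contains an open neighborhood $W$ of $p$ with the following property.
\begin{quote}
	If a DEC initial data set $(g',k')$ equals $(g,k)$ outside $W$, then it has a future-lightlike section $V'$ that is parallel for its own connection \eqref{eq:conn} and equals $V$ outside $W$.
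\end{quote}

\begin{maintheorem}[{\cite[Main Theorem 1]{G25}}]\label{thm:A}
	Let $V = ue_0 - U$, with $U \in \Gamma(TM)$, be a future-lightlike parallel section for the initial data set $(M,g,k)$, and suppose that $(g,k,V)$ is locally rigid.
	Then in every DEC spacetime extension, some open neighborhood $N$ of $M$ is isometric to an open subset of the Killing development
	\begin{equation}\label{eq:KD}
		\bigl(\R \times M,\; -U^\flat \otimes \upd v - \upd v \otimes U^\flat + g\bigr).
	\end{equation}
	The isometry sends $p \in M$ to $(0,p)$, and it sends the future of $M$ in $N$ into $\R_{>0} \times M$.
\end{maintheorem}

Killing developments were introduced by Beig and Chru\'sciel \cite{BC96}.
In \cite{G25}, local rigidity is verified in the settings of the theorems of Eichmair, Galloway and Mendes \cite{EGM21}, of Gl\"ockle \cite{G23}, and of Hirsch and Zhang \cite{HZ24}.
The first of these provides a foliation but no parallel section, and the second main theorem supplies one.
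For a hypersurface $F \subseteq M$ with unit normal $\nu$, put $\chi^+(X,Y) = g(\nabla_X \nu, Y) + k(X,Y)$ for $X,Y \in TF$.
One calls $F$ a \emph{MOTS} if $\theta^+ = \tr^F \chi^+$ vanishes.

\begin{maintheorem}[{\cite[Main Theorem 2]{G25}}]\label{thm:B}
	Let $F$ be a closed manifold and $(g,k)$ a DEC initial data set on $M = [0,\ell] \times F$.
	Suppose that each leaf $\{s\} \times F$ is Ricci-flat and is a MOTS for the unit normal $\nu$ pointing towards increasing $s$.
	Then $\onabla\bigl(u(e_0+\nu)\bigr) = 0$ for some positive function $u \in C^\infty(M)$.
\end{maintheorem}

The only earlier proofs known to us are those in \cite{G25}; the one of Main Theorem~\ref{thm:A} goes back to the thesis \cite{G24}.
It defines $V$ at a point off $M$ by bending $M$ into an arbitrary spacelike graph through that point and applying local rigidity.
Most of the work goes into showing that the choice of graph does not matter.
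For this, two graphs are linked by a finite chain of others, which are built with a partition of unity and kept spacelike by derivative estimates.

We keep Gl\"ockle's idea of bending $M$, but use only graphs of cut-off \emph{linear} functions.
All such graphs through a given point share a curve leading back to a point where $M$ has not been moved.
Parallel transport along this curve defines the extension, so there are no choices to compare.
Radial parallel transport from an auxiliary center is a familiar way of extending parallel sections; see for instance Di Scala and Manno \cite{DM14}.

For Main Theorem~\ref{thm:B}, the argument of \cite{G25} isolates a curvature $1$-form on the leaves and shows that a multiple of it is closed.
Its vanishing is then deduced from a splitting of symmetric $2$-tensors, the theory of infinitesimal Einstein deformations and the Hodge decomposition.
We replace these steps by the observation that the form has a harmonic primitive.

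The two steps that precede this observation have counterparts in \cite{G25} and are proved here in full.
Proposition~\ref{prop:rec} corresponds to Proposition~2.2 there and to the computations following it.
It rests on the integration argument of Galloway and Schoen \cite{GS06}, see also \cite{Gal08,GM18}, which we combine with the spacetime Hessian of Hirsch, Kazaras and Khuri \cite{HKK22}.
Lemma~\ref{lem:j} is a version of \cite[Lem.~2.5]{G25}.
Analogues of that lemma and of the harmonicity appear among the vacuum equations for spacetimes with a parallel null line \cite{GP08,GL10}.
For recent work on the spacetimes \eqref{eq:KD} with closed Ricci-flat leaves, see \cite{AGK26}.

Section~\ref{sec:B} proves Main Theorem~\ref{thm:B} and Section~\ref{sec:A} proves Main Theorem~\ref{thm:A}.
Neither section uses the other, and no result of \cite{G25} is assumed.

\section{Rescaling the null normal}\label{sec:B}

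We show that a suitable multiple $L$ of $e_0+\nu$ satisfies $\onabla L = \kappa\, \upd s \otimes L$, and then that $\kappa$ is constant on each leaf.
We may treat the components of $F$ separately.
Put $\phi = |\upd s|_g^{-1}$.
The flow of $\phi\nu$ permutes the leaves, and using it to identify them we arrive at the following situation.

\begin{setup}\label{set}
	The manifold $F$ is closed and connected, and $(g,k)$ is a DEC initial data set on $M = [0,\ell] \times F$ with $g = \phi^2 \upd s^2 + g_s$.
	Every leaf is a scalar-flat MOTS with respect to $\nu = \phi^{-1}\del_s$.
	We write
	\[
		L = |\upd s|_g\, e_0 + \grad s = \phi^{-1}(e_0+\nu), \qquad h = \tfrac12 \del_s g_s, \qquad \eta = k(\nu,\blank)|_{TF}.
	\]
\end{setup}

In this section $X,Y,Z$ are tangent to the leaves and $A,B$ are arbitrary tangent vectors of $M$.
The Levi-Civita connection of $g_s$ is denoted by $D$.
The operators $\upd^F$, $\div$, $\tr$ and $\Delta = \div \upd^F$ are those of $(F,g_s)$.
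We use two textbook variation formulas.
The first holds when a MOTS is moved with velocity $\phi\nu$ \cite[Prop.~7.32]{Lee19}, and the second holds for every family of metrics \cite[Thm.~1.174]{Bes87}:
\begin{align}
	\del_s \theta^+ &= -\Delta\phi + 2\langle \eta, \upd^F\phi\rangle + \Bigl(\tfrac12 \scal^{g_s} - \rho - j(\nu) - \tfrac12|\chi^+|^2 + \div\eta - |\eta|^2\Bigr)\phi, \label{eq:vartheta}\\
	\tfrac12\del_s \scal^{g_s} &= \div\bigl(\div h - \upd^F \tr h\bigr) - \langle \ric^{g_s}, h\rangle. \label{eq:varscal}
\end{align}

\begin{proposition}\label{prop:rec}
	In Setup~\ref{set} we have $\chi^+ = 0$ and $j|_{TF} = 0$, and there is a function $\kappa \in C^\infty(M)$ with
	\begin{equation}\label{eq:rec}
		\onabla L = \kappa\, \upd s \otimes L .
	\end{equation}
\end{proposition}
\begin{proof}
	Let $\omega = \eta - \upd^F \log\phi$.
	Since $\theta^+$ and $\scal^{g_s}$ vanish identically, dividing \eqref{eq:vartheta} by $\phi$ gives
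	\[
		\div\omega = |\omega|^2 + \bigl(\rho + j(\nu)\bigr) + \tfrac12|\chi^+|^2 .
	\]
	The left side integrates to zero over each leaf, and the three terms on the right are non-negative.
	Hence $\omega = 0$, $\chi^+ = 0$ and $j(\nu) = -\rho$.
	As $|j|_g \leq \rho$, the last equation forces $j|_{TF} = 0$.

	Consider the symmetric tensor $T = \nabla \upd s + |\upd s|_g\, k$.
	It satisfies $T(X,Y) = \phi^{-1}\chi^+(X,Y) = 0$ and $T(X,\nu) = \phi^{-1}\omega(X) = 0$.
	Thus $T = \kappa\, \upd s \otimes \upd s$ for some function $\kappa$, and \eqref{eq:conn} yields
	\[
		\onabla_A L = T(A,\nu)\, e_0 + T(A,\blank)^\sharp = \kappa\, \upd s(A)\, L . \qedhere
	\]
\end{proof}

\begin{lemma}\label{lem:j}
	In Setup~\ref{set}, the function $\kappa$ satisfies $\upd^F\kappa = -\bigl(\div h - \upd^F \tr h\bigr)$.
\end{lemma}
\begin{proof}
	We have $g(\nabla_X\nu,Y) = \phi^{-1}h(X,Y)$, and this equals $-k(X,Y)$ because $\chi^+ = 0$.
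	So \eqref{eq:conn} becomes $\onabla_X Y = D_X Y - h(X,Y)L$.
	Together with \eqref{eq:rec}, which includes $\onabla_X L = 0$, this gives the following components of the curvature $\oR(A,B) = [\onabla_A,\onabla_B] - \onabla_{[A,B]}$:
	\begin{align*}
		\oR(X,Y)Z &= R^{D}(X,Y)Z - \bigl((D_X h)(Y,Z) - (D_Y h)(X,Z)\bigr)L, \\
		\oR(\nu,X)L &= (\upd\kappa \wedge \upd s)(\nu,X)\, L = -\phi^{-1}(\del_X\kappa)\, L .
	\end{align*}
	Also by \eqref{eq:conn}, $\oR(A,B)e_0 = (\nabla_A k)(B,\blank)^\sharp - (\nabla_B k)(A,\blank)^\sharp$.
	Take the trace of this identity in an orthonormal frame $e_1,\dots,e_{n-1},\nu$.
	Using the skew-symmetry of $\oR(A,B)$ and $\og(L,\nu) = -\og(L,e_0) = \phi^{-1}$, we obtain
	\begin{align*}
		0 = j(X) &= \sum_{i=1}^{n-1} \og\bigl(\oR(e_i,X)e_0, e_i\bigr) + \og\bigl(\oR(\nu,X)e_0,\nu\bigr) \\
		&= -\sum_{i=1}^{n-1} \og\bigl(\oR(e_i,X)e_i, e_0\bigr) + \phi\, \og\bigl(\oR(\nu,X)L,\nu\bigr) \\
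		&= -\phi^{-1}\bigl(\div h - \upd^F\tr h\bigr)(X) - \phi^{-1}\del_X\kappa . \qedhere
	\end{align*}
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
	Take the divergence in Lemma~\ref{lem:j}.
	By \eqref{eq:varscal} and $\scal^{g_s} \equiv 0$,
	\begin{equation}\label{eq:harm}
		\Delta\kappa = -\langle \ric^{g_s}, h\rangle .
	\end{equation}
	The leaves are Ricci-flat, so $\kappa$ is harmonic on each of them.
	They are closed and connected, so $\kappa$ depends only on $s$.
	By \eqref{eq:rec}, the section $\exp\bigl(-\int_0^s \kappa\bigr)L$ is parallel, and it is a positive multiple of $e_0+\nu$.
\end{proof}

\begin{remark}
	Ricci-flatness entered only through the right side of \eqref{eq:harm}.
	Conversely, if $fL$ is parallel for some $f>0$, then $\upd \log f = -\kappa\,\upd s$, so $f$ and $\kappa$ depend only on $s$.
	Thus in Setup~\ref{set} a positive multiple of $e_0+\nu$ is parallel if and only if $\langle \ric^{g_s}, \del_s g_s\rangle$ vanishes identically.
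\end{remark}

\section{Uniqueness of DEC extensions near the hypersurface}\label{sec:A}

Throughout this section, $(g,k,V)$ is as in Main Theorem~\ref{thm:A} and $(\oM,\og)$ is a DEC spacetime extension with Levi-Civita connection $\onabla$.
It will be enough to extend $V$ near one point at a time.

\begin{theorem}\label{thm:ext}
	Every $p \in M$ has an open neighborhood in $\oM$ on which there is a parallel vector field $\oV$ that agrees with $V$ along $M$.
\end{theorem}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
	Define $\Phi(v,q) = \exp_q(vV_q)$ near $\{0\} \times M$ in $\R \times M$.
	Being lightlike, $V$ is transversal to $M$.
	By the tubular neighborhood theorem, $\Phi$ therefore maps an open neighborhood $\Omega$ of $\{0\} \times M$ diffeomorphically onto an open neighborhood of $M$.\footnote{%
	We recall the standard argument.
	Fix a distance function $d$ on $\oM$.
	For $p \in M$, the inverse function theorem gives $r_p > 0$ such that $\Phi$ is an open embedding on $\Omega_p = \{(v,q) : |v| < r_p,\ d(q,p) < 3r_p\}$.
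	Let $\Omega_p' \subseteq \Omega_p$ be the open set where both $q$ and $\Phi(v,q)$ have distance less than $r_p$ from $p$.
	If $\Phi(\Omega'_p)$ meets $\Phi(\Omega'_{p'})$ and $r_{p'} \leq r_p$, then $d(p,p') < 2r_p$, so $\Omega'_{p'} \subseteq \Omega_p$.
	Hence $\Phi$ is injective on $\Omega = \bigcup_p \Omega_p'$.}

	The integral curves of a parallel vector field are geodesics.
	So near each $(0,p)$, the map $\Phi$ is the flow of the field $\oV$ from Theorem~\ref{thm:ext}, and $\upd\Phi(\del_v) = \oV$.
	After shrinking $\Omega$, we may thus assume that $\del_v$ is parallel for $\Phi^*\og$ and that $\Omega$ meets each line $\R \times \{q\}$ in an interval.
	Parallel fields are Killing, so $\Phi^*\og$ does not depend on $v$.
	At $v=0$ it equals \eqref{eq:KD}, because $\og(V,V) = 0$ and $\og(V,A) = -g(U,A)$ for $A \in TM$.
	Hence $\Phi^{-1}$ embeds $N = \Phi(\Omega)$ isometrically into the Killing development.
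	Finally, the level sets of $v$ are spacelike and $\del_v$ is future-pointing, so $v$ strictly increases along future-directed causal curves in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
	Choose a chart $(t,x)$ of $\oM$ around $p$, with image all of $\R \times \R^n$, in which $M$ is $\{t=0\}$ and $p$ is \emph{not} the origin $o$.
	We identify $\{t=0\}$ with $\R^n$ and use the Euclidean inner product there.
	Let $W \subseteq \R^n \setminus \{o\}$ be a neighborhood of $p$ as in the definition of local rigidity.
	Pick $\beta \in C_c^\infty(W)$ with $\beta = 1$ on an open neighborhood $W_0$ of $p$.

	For $a \in \R^n$, let $M_a \cong M$ be the hypersurface obtained from $M$ by replacing $\{t=0\}$ with the graph
	\[
		t = \beta(x)\langle a,x\rangle .
	\]
	As $\supp\beta$ is compact, there is an $\varepsilon>0$ such that $M_a$ is spacelike whenever $|a|<\varepsilon$.
	The data induced on $M_a$ then satisfy the DEC and equal $(g,k)$ outside $\supp\beta$.
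	Since $o \notin W$, local rigidity provides a parallel section $V_a$ of $T\oM|_{M_a}$ with $V_a(o) = V(o)$.
	For $a=0$ we take $V_0 = V$.

	For $(t,x) \in \R \times W_0$, define $\oV(t,x)$ as the parallel transport of $V(o)$ along the curve
	\begin{equation}\label{eq:curve}
		r \longmapsto \bigl(\beta(rx)\, rt,\; rx\bigr), \qquad 0 \leq r \leq 1,
	\end{equation}
	which runs from $o$ to $(t,x)$.
	The curve depends smoothly on $(t,x)$, so $\oV$ is smooth.
	If $t = \langle a,x\rangle$ with $|a|<\varepsilon$, then the whole curve lies in $M_a$, and therefore $\oV(t,x) = V_a(t,x)$.
	Over $W_0$, the hypersurface $M_a$ is the hyperplane $H_a = \{t = \langle a,x\rangle\}$.
	So $\oV$ extends $V$, and it is parallel along $H_a \cap (\R \times W_0)$ for every $|a|<\varepsilon$.

	Now let $(t,x)$ lie in the open neighborhood $\{x \in W_0,\ |t| < \varepsilon|x|\}$ of $p$.
	The solutions $a$ of $\langle a,x\rangle = t$ form an affine space of dimension $n-1 \geq 1$ at distance $|t|/|x| < \varepsilon$ from zero.
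	Hence $(t,x)$ lies on two different hyperplanes $H_a$ and $H_{a'}$ with $|a|,|a'| < \varepsilon$.
	Their tangent spaces together span $T_{(t,x)}\oM$, so $\onabla\,\oV = 0$ at $(t,x)$.
\end{proof}

\begin{remark}
	The proof applies local rigidity only to the $n$-parameter family $M_a$, and compares $V_a$ with $V$ only at the point $o$.
	From then on it uses neither the metric nor the fact that $V$ is a tangent vector.
	It therefore extends parallel sections of any vector bundle with connection over $\oM$, for example parallel spinors, as soon as sections $V_a$ as above exist.
\end{remark}

\end{document}
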